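\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\title{The Isospectral Dirac Operator on the Quantum $4$-Sphere \\[6pt]
from Highest Weight Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Uq}{U_q(so(5))}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\az}{\triangleright}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\op}{\mathrm{OP}^{-\infty}}
\newcommand{\opz}{\mathrm{OP}^0}
\newcommand{\oh}{\tfrac{1}{2}}
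\newcommand{\inner}[1]{\left<#1\right>}

\begin{document}

\maketitle

\begin{abstract}
\noindent
D'Andrea, D\c{a}browski and Landi proved that the orthogonal quantum sphere
$S^4_q$ carries an equivariant regular spectral triple with the classical Dirac
spectrum, with instanton charge $1$, and with a real structure modulo smoothing
operators. We give a short proof that does not use the matrix elements of the
representations. The defining relations of $S^4_q$ yield one estimate on highest
weight vectors, and Schur's lemma turns it into all the operator estimates
required. The method also gives the whole dimension spectrum, which is
$\{1,2,3,4\}$.
\end{abstract}

\section{Introduction}

Equivariant spectral triples of classical dimension are known on a number of
$q$-deformed spaces, among them $SU_q(2)$ \cite{CP,ConSU,DLSSV}, the Podle\'s
spheres \cite{DDLW} and the odd-dimensional quantum spheres \cite{PS}. In these
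examples the generators of the algebra are written as sums of weighted shifts,
and each analytic property is read off from the weights. For compact quantum
groups, Neshveyev and Tuset \cite{NT} obtain bounded commutators in another way,
from the Drinfeld associator.

The orthogonal quantum sphere $S^4_q$ was treated with weighted shifts by
D'Andrea, D\c{a}browski and Landi \cite{DDL}; see also \cite{Dan}. They first
find every matrix element of the generators in a basis with four labels. The
index pairing is then a fourfold series, evaluated in the limit $q\to0$. The
dimension spectrum is found for $\mathrm{Re}\,s>2$ by means of an auxiliary
representation, and the reality conditions are checked by a long case analysis of
products of coefficients.

Here we prove their result, stated as Theorem~\ref{thm:main}, from two
observations. First, on the highest weight vectors of the spinor modules the
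generator $x_2$ acts as a shift, while $x_0$ and $x_1$ act as zero, up to
exponentially small errors. Secondly, by Schur's lemma a covariant family of
operators is small as soon as the adjoints are small on highest weight vectors.
So the asymptotic identities we need, including the commutant and first order
conditions, reduce to identities between multiples of a shift. We do not rederive
the tables of matrix elements in \cite{DDL}; a uniqueness statement shows that
our representations are the ones tabulated there. We also determine the dimension
spectrum in the half plane $\mathrm{Re}\,s\leq2$, which was left open in that
paper.

Several ideas come from earlier work. The objects under study, and the
decomposition of the spinor modules in Sect.~\ref{sec:spin}, are those of
\cite{DDL}, although no result of that paper is assumed. The closest relative of
our method is the work of Bhattacharjee, Giselsson and Neshveyev on Cartan
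subproduct systems \cite{BGN}. There, approximate $R$-matrix relations for
creation and annihilation operators are deduced from an asymptotic property of
highest weight vectors, conjectured in general and proved for certain weights of
$SU(N)$. Our Lemma~\ref{lem:shift} plays the role of that property. Asymptotic
commutation of left and right creation operators appears in \cite[Lemma~4.3]{HN},
following \cite{VV}. Computing an index by comparing multiplicities goes back to
Bott \cite{Bott}, and was done for the standard Podle\'s sphere in \cite{NV}.
Moving an intertwiner around a trace to get a difference equation is a familiar
device, see \cite{EV}.

\bigskip

Sect.~\ref{sec:pre} fixes conventions and lists the textbook facts we use. In
Sect.~\ref{sec:spin} we construct the chiral representations and state the
theorem. The two observations above are proved in Sect.~\ref{sec:hw}. They are
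applied to the Dirac operator and its index in Sect.~\ref{sec:D}, to the zeta
functions in Sect.~\ref{sec:Sigma}, and to the real structure in
Sect.~\ref{sec:real}.

\section{Some preliminaries}\label{sec:pre}

\subsection{Spectral triples}
We follow \cite{Con,ConR,CM}. Let $(\A,\HH,D,\gamma)$ be an even spectral triple
with $D$ invertible. Put $F=D|D|^{-1}$, $\delta=[|D|,\,\cdot\,]$ and
$\opz=\bigcap_k\mathrm{dom}\,\delta^k$. The ideal $\op$ of \emph{smoothing}
operators consists of the $A$ such that $|D|^kA\in\opz$ for all $k$. The triple is
\emph{regular} if $\A$ and $[D,\A]$ lie in $\opz$. In that case let $\Psi^0$ be
the smallest $\delta$-invariant algebra containing them. If all the functions
$\zeta_A(s)=\tr(A|D|^{-s})$, $A\in\Psi^0$, extend meromorphically to $\C$, the set
of their poles is the \emph{dimension spectrum}.

Let $\A$ be a module $*$-algebra over a Hopf $*$-algebra $\U$, so that
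$h\az a^*=(S(h)^*\az a)^*$. A $*$-representation of $\A$ on a unitary $\U$-module
is \emph{equivariant} if $ha=(h_{(1)}\az a)h_{(2)}$. For $D$ and $\gamma$,
equivariance means commuting with $\U$. For an antilinear operator $T$ it means
$Th=S(h)^*T$.

\subsection{The Hopf algebra $\Uq$}
Fix $0<q<1$. The $*$-algebra $\U=\Uq$ is generated by commuting invertible
elements $K_i=K_i^*$ and by $E_i$, $F_i=E_i^*$ ($i=1,2$), subject to the quantum
Serre relations and to
$$
K_iE_iK_i^{-1}=q^iE_i\;,\qquad K_iE_jK_i^{-1}=q^{-1}E_j\quad(i\neq j)\;,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i^2-K_i^{-2}}{q^i-q^{-i}}\;.
$$
The $K_i$ are group-like, $\Delta E_i=E_i\otimes K_i+K_i^{-1}\otimes E_i$ and
$S(E_i)=-q^iE_i$. A vector has \emph{weight} $(m_1,m_2)$ if $K_1$ and $K_2$ act on
it as $q^{m_1}$ and $q^{m_2-m_1}$. Thus $E_1$ and $E_2$ raise weights by $(1,0)$
and $(-1,1)$. All our modules are spanned by weight vectors. We use two standard
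facts, see \cite[Chs.~7, 8]{KS} and \cite[Theorem~8.3.9]{ChP}.

\smallskip

(a) Finite-dimensional modules are unitarizable. The irreducible ones
$V_{(n_1,n_2)}$ are labelled by their highest weights, with $2n_1\in\N$ and
$n_2-n_1\in\N$, and have the same characters as for $q=1$.

\smallskip

Write $V_n=V_{(0,n)}$ for $n\in\N$ and $V_l=V_{(1/2,l)}$ for $l\in\N+\oh$. By (a),
the weights of $V_l$ are symmetric about $0$ and satisfy $|m_2|\leq l$. Moreover
\begin{gather}
\dim V_n=\tbinom{n+3}{3}+\tbinom{n+2}{3}\;,\qquad
\dim V_{n+1/2}=4\tbinom{n+3}{3}\;,\label{eq:dim}\\
V_{1/2}\otimes V_{(n_1,n_2)}\cong V_{(n_1,n_2)}\otimes V_{1/2}\cong
\bigoplus V_{(n_1\pm1/2,\,n_2\pm1/2)}\;,\label{eq:fusion}
\end{gather}
where the signs are independent and inadmissible labels are dropped. The spin
module $\Sp=V_{1/2}$ has an orthonormal basis $s_1,s_2,s_3,s_4$ of weights
$(\oh,\oh)$, $(\oh,-\oh)$, $(-\oh,\oh)$, $(-\oh,-\oh)$, with $F_1s_1=s_3$,
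$F_2s_3=s_2$ and $F_1s_2=s_4$.

\smallskip

(b) For finite-dimensional modules $W$ and $X$, the $R$-matrix gives a module map
$\hat R:W\otimes X\to X\otimes W$. On vectors $w,x$ of weights $\mu,\nu$ it has
the form
\begin{equation}\label{eq:R}
\hat R(w\otimes x)=q^{2(\mu_1\nu_1+\mu_2\nu_2)}\,x\otimes w+\sum x'\otimes w'\;,
\end{equation}
where each $x'$ has weight strictly lower than $\nu$.

\subsection{The orthogonal quantum $4$-sphere}
The $*$-algebra $\A=\A(S^4_q)$ of \cite{FRT} has generators $x_0=x_0^*,x_1,x_2$.
With $y:=x_0^2+x_1x_1^*$, which is one of the partial radii of \cite{HL}, its
relations are
\begin{gather}
x_ix_j=q^2x_jx_i\quad(i<j)\;,\qquad x_i^*x_j=q^2x_jx_i^*\quad(i\neq j)\;,
\label{eq:relA}\\
x_1^*x_1=y-q^4x_0^2\;,\qquad x_2x_2^*=1-y\;,\qquad x_2^*x_2=1-q^4y\;.
\label{eq:relB}
\end{gather}
In every $*$-representation $0\leq y\leq1$. Hence the generators are contractions
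and $x_2$ is injective. There is a character $\chi$ with $\chi(x_2)=1$ and
$\chi(x_0)=\chi(x_1)=0$.

The algebra $\A$ is a $\U$-module $*$-algebra. The elements
$x_2,x_1,x_0,x_1^*,x_2^*$ have weights $(0,1)$, $(1,0)$, $(0,0)$, $(-1,0)$,
$(0,-1)$ and span a module $X\cong V_1$. With $[2]=q+q^{-1}$, the non-zero actions
of the $E_i$ and $F_i$ on them are
\begin{align*}
F_2\az x_2&=x_1\,, & F_1\az x_1&=q^{1/2}[2]x_0\,, &
F_1\az x_0&=-q^{-3/2}x_1^*\,, & F_2\az x_1^*&=-q^{-2}x_2^*\,,\\
E_2\az x_1&=x_2\,, & E_1\az x_0&=q^{-1/2}x_1\,, &
E_1\az x_1^*&=-q^{3/2}[2]x_0\,, & E_2\az x_2^*&=-q^2x_1^*\,.
\end{align*}
We make $X$ a unitary module with $x_2$ of norm one. Normalizing
$x_2,x_1,x_0,-x_1^*,x_2^*$ gives an orthonormal basis $\xi_1,\ldots,\xi_5$, in
which the $F_i$ have non-negative entries.

We recall why $\A\cong\bigoplus_{n\in\N}V_n$. Without raising degrees, the
relations reduce any polynomial to a combination of monomials
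$x_0^ax_1^b(x_1^*)^cx_2^d$ and $x_0^ax_1^b(x_1^*)^c(x_2^*)^d$. By \eqref{eq:dim},
exactly $\dim V_n$ of these have degree $n$. On the other hand $x_2^n$, which is
non-zero since $\chi(x_2^n)=1$, is a highest weight vector generating a copy of
$V_n$. Counting dimensions, these copies exhaust $\A$.

Sending $a$ to the functional $h\mapsto\chi(h\az a)$ defines an equivariant
$*$-homomorphism from $\A$ to the compact quantum group algebra dual to $\U$. It
is non-zero on each $V_n$, hence injective. So the Haar state \cite[Ch.~11]{KS}
restricts to a faithful invariant state $\varphi$ on $\A$. With the inner product
$\varphi(a^*b)$, the module $\A$ is unitary and left multiplication is an
equivariant $*$-representation, the \emph{left regular} one.

\section{The chiral spinor representations}\label{sec:spin}

The instanton idempotent \cite{HL,DDL} is $e=\oh(1+G)$, where
$$
G=\begin{pmatrix}
x_0 & q^3x_2 & -qx_1 & 0\\
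q^{-3}x_2^* & -q^2x_0 & 0 & q^3x_1\\
-q^{-1}x_1^* & 0 & -q^2x_0 & q^3x_2\\
0 & qx_1^* & q^{-3}x_2^* & q^4x_0
\end{pmatrix}.
$$
Indeed $G^2=1$, by \eqref{eq:relA} off the diagonal and by \eqref{eq:relB} on it.
Identify the space $\A^4$ of rows with the unitary module $\A\otimes\Sp$, on which
$\A$ acts equivariantly from the left. Let $g_i=\sum_jG_{ij}\otimes s_j$ be the
rows of $G$. The vector $g_1$ has weight $(\oh,\oh)$, and the formulas above give
$$
E_1g_1=E_2g_1=0\;,\qquad F_1g_1=g_3\;,\qquad F_2g_3=g_2\;,\qquad F_1g_2=g_4\;.
$$
Thus $g:s_i\mapsto g_i$ is a module map $\Sp\to\A\otimes\Sp$. It follows that
right multiplication by $G$ commutes with both $\A$ and $\U$. So $\A^4$ is the
direct sum of the equivariant $*$-representations $\mathcal{E}_+=\A^4e$ and
$\mathcal{E}_-=\A^4(1-e)$.

From now on $l$ runs over $\N+\oh$. Put $\V=\bigoplus_lV_l$ and fix unit highest
weight vectors $v_l\in V_l$, with $v_{1/2}=s_1$. In any equivariant
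$*$-representation on $\V$, the vector $x_2v_l$ is non-zero, has weight
$(\oh,l+1)$ and is killed by $E_1$ and $E_2$. After conjugating by a phase on each
$V_l$, we therefore have
\begin{equation}\label{eq:norm}
x_2v_l=c_l\,v_{l+1}\;,\qquad c_l>0\;.
\end{equation}
We then call the representation \emph{normalized}.

\begin{prop}\label{prop:reps}
There are exactly two normalized equivariant $*$-representations $\pi_\pm$ of $\A$
on $\V$. They are equivalent to $\mathcal{E}_\pm$ and are distinguished by
\begin{equation}\label{eq:sign}
\sum\nolimits_j\pi_\pm(G_{ij})s_j=\pm s_i\;.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:fusion}, $\A\otimes\Sp\cong\V\oplus\V$. For each $n\in\N$, the vector
$x_2^n(1\otimes s_1\pm g_1)\in\mathcal{E}_\pm$ is non-zero (apply $\chi$) and
generates a copy of $V_{n+1/2}$. Hence $\mathcal{E}_\pm\cong\V$ as unitary
modules, and normalizing gives $\pi_\pm$. Up to a common factor, the $s_i\in\V$
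correspond to the rows of $1\pm G$. So \eqref{eq:sign} is the identity
$G(1\pm G)=\pm(1\pm G)$.

Now let $\pi$ be any normalized equivariant $*$-representation. The module map
$s_i\mapsto\sum_j\pi(G_{ij})s_j$ is a scalar, equal to $\pm1$ because $G^2=1$. For
this sign, restrict the map $a\otimes s\mapsto\pi(a)s$ to
$\mathcal{E}_\pm\cong\V$. We get a module map $\Phi$ intertwining $\pi_\pm$ with
$\pi$, and $\Phi\neq0$ since $1\otimes s_1\pm g_1\mapsto2s_1$. On $V_l$ it is a
scalar $\lambda_l$. As $\Phi^*\Phi$ commutes with $\pi_\pm(x_2)$, the modulus
$|\lambda_l|$ is constant, and \eqref{eq:norm} gives $\lambda_{l+1}/\lambda_l>0$.
So $\Phi$ is a scalar and $\pi=\pi_\pm$.
\end{proof}

\noindent
The same argument, applied to $a\mapsto\pi(a)v$ with $0\neq v\in V_0$, shows that
up to equivalence the left regular representation is the only equivariant
$*$-representation on $\bigoplus_{n\in\N}V_n$.

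Let $\HH_0$ be the completion of $\V$, and represent $\A$ on
$\HH=\HH_0\oplus\HH_0$ by $\pi_+\oplus\pi_-$. For $u,v\in V_l$ put
$$
\gamma(u,v)=(u,-v)\;,\qquad D(u,v)=(l+\tfrac32)(v,u)\;.
$$
The sign $F$ of $D$ exchanges the two summands. We can now state the main result.

\begin{thm}\label{thm:main}
For every $0<q<1$ the following hold.
\begin{itemize}
\item[(i)] $(\A,\HH,D,\gamma)$ is a $\Uq$-equivariant regular even spectral
triple. It is $4^+$-summable, and $D$ is isospectral to the Dirac operator of the
round sphere $S^4$.

\item[(ii)] The Fredholm module $(\A,\HH,F,\gamma)$ is $1$-summable, and its index
pairing with $e$ is
$$
\mathrm{ch}^F([e])=\oh\tr(\gamma F[F,e])=1\;.
$$

\item[(iii)] The dimension spectrum is $\{1,2,3,4\}$ and all poles are simple. If
$\sigma:\A\to C(S^1)$ is the $*$-homomorphism with $\sigma(x_0)=\sigma(x_1)=0$ and
$\sigma(x_2)=e^{i\theta}$, then
$$
\mathrm{Res}_{s=4}\,\zeta_a(s)=\frac{2}{3\pi}\int_0^{2\pi}\sigma(a)\,
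\mathrm{d}\theta\;,\qquad a\in\A\;.
$$

\item[(iv)] There is an equivariant antilinear operator whose antiunitary part $J$
satisfies $J^2=-1$, $JD=DJ$, $J\gamma=\gamma J$ and
$$
[a,JbJ^{-1}]\in\op\;,\qquad[[D,a],JbJ^{-1}]\in\op\;,\qquad a,b\in\A\;.
$$
\end{itemize}
\end{thm}

\noindent
Apart from the region $\mathrm{Re}\,s\leq2$ in (iii), this is the content of
\cite[Props.~7.1, 7.2, 8.4, 9.2]{DDL}.

\section{Estimates from highest weight vectors}\label{sec:hw}

An operator on $\HH_0$ has \emph{degree} $k$ if it maps each $V_l$ into $V_{l+k}$,
where $V_l=0$ for $l<0$. Let $\TT$ be the $*$-algebra spanned by the bounded
operators that have a degree. A sequence of numbers or vectors is
\emph{negligible} if it is $O(r^l)$ for some $r<1$. An operator $A\in\TT$ is
negligible if the sequence $\|A|_{V_l}\|$ is; such operators form a $*$-ideal in
$\TT$. In all cases, $\simeq$ denotes equality up to a negligible term.

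No weight of $X\otimes V_l$ has $m_2>l+1$, so $\pi_\pm(x)$ raises $l$ by at most
$1$ when $x\in X$. Taking adjoints, it also lowers $l$ by at most $1$. Thus
$\pi_\pm(x)$ is a sum of components of degrees $1,0,-1$, each of norm at most
$\|\pi_\pm(x)\|$. In particular $\pi_\pm(\A)\subset\TT$.

\begin{lemma}\label{lem:shift}
In each of the representations $\pi_\pm$ we have $c_l\simeq1$ and
$$
x_2v_l\simeq v_{l+1}\;,\qquad x_2^*v_l\simeq v_{l-1}\;,\qquad
x_0v_l\simeq x_1v_l\simeq x_1^*v_l\simeq0\;.
$$
\end{lemma}

\begin{proof}
Let $\eta_l=\inner{v_l,yv_l}\in[0,1]$, so that $c_l^2=1-q^4\eta_l$. From
$yx_2=q^4x_2y$ we get $x_2^*yx_2=q^4(y-q^4y^2)$. Since $\|yv_l\|\geq\eta_l$,
$$
c_l^2\,\eta_{l+1}=q^4\bigl(\eta_l-q^4\|yv_l\|^2\bigr)\leq q^4\eta_l\,c_l^2\;.
$$
Hence $\eta_l\leq q^{4l-2}$ and $c_l\simeq1$. Each of $x_0^2$, $x_1^*x_1$,
$x_1x_1^*$ is at most $y$, which gives the last three estimates. Finally
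$\|x_2^*v_{l+1}-v_l\|^2\leq2-2c_l$.
\end{proof}

\begin{df}
Let $W,W'$ be finite-dimensional unitary modules. A \emph{covariant family} is a
family of operators $A(w,w')\in\TT$ of a fixed degree, bilinear in $w\in W$ and
$w'\in W'$, such that
$$
W\otimes\V\otimes W'\to\V\;,\qquad w\otimes v\otimes w'\mapsto A(w,w')v\;,
$$
is a module map. A trivial module $W$ or $W'$ is omitted from the notation.
\end{df}

\begin{lemma}\label{lem:schur}
Let $A_{ij}$ be the values of a covariant family on orthonormal bases of $W$ and
$W'$. Then $\sum A_{ij}A_{ij}^*$ acts on $V_l$ as the scalar
$\sum\|A_{ij}^*v_l\|^2$. In particular, if $A(w,w')^*v_l\simeq0$ for all $w,w'$,
then $A(w,w')\simeq0$ for all $w,w'$.
\end{lemma}

\begin{proof}
Let $k$ be the degree, and let $\Phi:W\otimes V_{l-k}\otimes W'\to V_l$ be the
module map given by the family. Both modules are unitary, so
$\Phi\Phi^*=\sum A_{ij}A_{ij}^*|_{V_l}$ commutes with $\U$. By Schur's lemma it is
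a scalar, which we evaluate on $v_l$. This scalar bounds each
$\|A_{ij}|_{V_{l-k}}\|^2$.
\end{proof}

For each $k$, the degree $k$ components of the operators $\pi_\pm(x)$, $x\in X$,
form a covariant family with $W=X$. We write $\pi_+(x)=x^++x^0+x^-$ for the
components in $\pi_+$; note that $(x^+)^*=(x^*)^-$. Let $\B$ be the unital
$*$-algebra generated by the $x^\pm$.

\begin{prop}\label{prop:B}
For each $a\in\A$ there is $A\in\B$ with $\pi_+(a)\simeq\pi_-(a)\simeq A$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:shift}, the hypothesis of Lemma~\ref{lem:schur} holds for the
family $x^0$ and for each component of $\pi_+(x)-\pi_-(x)$. Hence
$\pi_\pm(x)\simeq x^++x^-$ for $x\in X$, and $X$ generates $\A$.
\end{proof}

We record two more consequences. If $A\in\B$ has degree $k$,
Lemma~\ref{lem:shift} gives a number $\omega(A)$ such that
\begin{equation}\label{eq:omega}
Av_l\simeq\omega(A)\,v_{l+k}\;.
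\end{equation}
Clearly $\omega(AB)=\omega(A)\omega(B)$ and $\omega(A^*)=\overline{\omega(A)}$,
and $\omega(x^+)$ is the coefficient of $x_2$ in $x$. By Lemma~\ref{lem:schur},
\emph{a covariant family in $\B$ on which $\omega$ vanishes is negligible}.

Next, $(\xi_i^+)^*v_{l+1}$ equals $c_lv_l$ for $i=1$; here and below $c_l$ refers
to $\pi_+$. For $i>1$ it vanishes, being a vector of $V_l$ with $m_2>l$. So
Lemma~\ref{lem:schur} gives
\begin{equation}\label{eq:row}
\sum\nolimits_i\xi_i^+(\xi_i^+)^*=c_l^2\qquad\text{on }V_{l+1}\;.
\end{equation}

\section{The Dirac operator and the instanton charge}\label{sec:D}

We let $\TT$ act diagonally on $\HH$, and extend $\simeq$ entrywise to
$\mathrm{Mat}_2(\TT)$. An operator of degree $k$ satisfies $\delta(A)=kA$, so
$\mathrm{Mat}_2(\TT)\subset\opz$. Negligible operators remain negligible after
multiplication by $|D|$, so they are smoothing. By \eqref{eq:dim} they are also of
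trace class.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Proposition~\ref{prop:B}, for $a\in\A$ we have
\begin{equation}\label{eq:Da}
[F,a]\simeq0\;,\qquad[D,a]=\delta(a)F+|D|[F,a]\simeq\delta(a)F\;.
\end{equation}
Thus $a$ and $[D,a]$ belong to $\mathrm{Mat}_2(\TT)$, which gives boundedness of
the commutators and regularity. The triple is even and equivariant by
construction. By \eqref{eq:dim}, the eigenvalues of $D$ are $\pm(n+2)$, $n\in\N$,
each with multiplicity $4\binom{n+3}{3}$. This is the Dirac spectrum of the round
$S^4$ \cite{CH}. In particular $D$ has compact resolvent and metric dimension $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By \eqref{eq:Da}, $[F,a]$ is of trace class, and
\begin{equation}\label{eq:ch}
\mathrm{ch}^F([e])=\oh\tr\bigl(\pi_+(G)-\pi_-(G)\bigr)\;.
\end{equation}
Identify a column $(f_i)\in\V^4$ with the map $f:s_i\mapsto f_i$ in
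$\M=\mathrm{Hom}_\C(\Sp,\V)$. With the action
$(hf)(s)=h_{(2)}f(S^{-1}(h_{(1)})s)$ we have
$\M=\Sp^*\otimes\V\cong\Sp\otimes\V$. An operator $A$ on $\M$ commutes with $\U$
exactly when $s\otimes f\mapsto(Af)(s)$ is a module map. For $A=\pi_\pm(G)$ this
map is the composite
$$
\Sp\otimes\M\to\A\otimes\Sp\otimes\M\to\A\otimes\V\to\V
$$
of $g\otimes1$, evaluation and the action $\pi_\pm$. So both involutions
$\pi_\pm(G)$ commute with $\U$.

The trace \eqref{eq:ch} does not depend on the inner product on $\Sp^*$, and we
choose one that makes $\M$ unitary. We may then compute the trace as a sum over
the isotypic components of $\M$. By \eqref{eq:fusion} these are of two kinds.

The trivial module occurs once, spanned by the column $(s_i)$. On it
$\pi_\pm(G)=\pm1$ by \eqref{eq:sign}, so it contributes $1$ to \eqref{eq:ch}.

Each module $V_{(\epsilon,n)}$ with $\epsilon\in\{0,1\}$ and $n\geq1$ occurs
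twice, for $l=n-\oh$ and $l=n+\oh$. Let $f$ be a highest weight vector of the copy
with $l=n-\oh$. Its entries $f_1,f_3\in V_l$ have $m_2=l+1$, so they vanish.
Therefore, in either representation,
$$
(Gf)_1=q^3x_2f_2\;,\qquad(Gf)_3=q^3x_2f_4\;.
$$
These are not both zero, because $x_2$ is injective. So $Gf$ is not a multiple of
$f$. Thus $\pi_\pm(G)$ is a non-scalar involution of the two-dimensional
multiplicity space, and has trace zero on this component.
\end{proof}

\noindent
Since $1-e$ has pairing $-1$, the modules $\mathcal{E}_+$ and $\mathcal{E}_-$ are
not isomorphic even over $\A$ alone.

\section{The dimension spectrum and the top residue}\label{sec:Sigma}

For $A\in\TT$, let $t_l(A)$ be the trace over $V_l$ of its component of degree
zero. Then $t_l(A)=O(l^3)$, and $t_l(A)\simeq0$ if $A\simeq0$. If $A$ and $B$ have
degrees $k$ and $-k$, then
\begin{equation}\label{eq:cyc}
t_{l+k}(AB)=t_l(BA)\;.
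\end{equation}

\begin{prop}\label{prop:poly}
For each $A\in\B$ there is a polynomial $p_A$ of degree at most $3$ with
$t_l(A)\simeq p_A(l)$. Every polynomial of degree at most $3$ arises in this way.
\end{prop}

\begin{proof}
For $A=1$ we have the cubic polynomial $\dim V_l$. It remains to treat non-empty
words of degree zero in the $x^\pm$. By \eqref{eq:cyc} we may assume that the
first letter has degree $+1$. Fix the degrees of the other $n$ letters. Their
product is then a covariant family $B(w)$ of degree $-1$, labelled by
$W=X^{\otimes n}$, and the word is $x^+B(w)$.

For weight vectors $w$ and $x$ we claim that, in the notation of \eqref{eq:R},
\begin{equation}\label{eq:exch}
B(w)\,x^+\simeq\lambda\,x^+B(w)+q^2\sum(x')^+B(w')\;,\qquad
\lambda=q^{2+2(\mu_1\nu_1+\mu_2\nu_2)}\;.
\end{equation}
Both sides are covariant families labelled by $W\otimes X$, the right side because
$q^2\hat R$ is a module map. So it suffices to compare their values under
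$\omega$. Each $x'$ has lower weight than $x_2$, so $\omega((x')^+)=0$. Also,
\eqref{eq:omega} shows that $\omega(B(w))\,\omega(x^+)=0$ unless $\mu=(0,-1)$ and
$\nu=(0,1)$, and in that case $\lambda=1$. This proves \eqref{eq:exch}.

Now put $u_l=t_l(x^+B(w))$ and argue by induction on the weight of $x$, starting
from the lowest. By \eqref{eq:cyc} and \eqref{eq:exch},
$$
u_{l+1}\simeq\lambda u_l+p(l)
$$
with $\lambda>0$ and $p$ a polynomial. The exact recurrence has a polynomial
solution. Subtracting it, we may assume that $u_l$ grows at most polynomially and
that $\varepsilon_l=u_{l+1}-\lambda u_l$ is negligible. If $\lambda<1$, iteration
gives $u_l\simeq0$. If $\lambda=1$, then $u_l$ converges exponentially fast to a
constant. If $\lambda>1$, then
$u_l=-\sum_{j\geq0}\lambda^{-j-1}\varepsilon_{l+j}\simeq0$. So $p_A$ exists, and
its degree is at most $3$ because $t_l(A)=O(l^3)$.

Finally, for $A'=\sum_i(\xi_i^+)^*A\,\xi_i^+$, equations \eqref{eq:cyc} and
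\eqref{eq:row} give $p_{A'}(l)=p_A(l+1)$. Thus the vector space of all $p_A$ is
closed under finite differences. As it contains a cubic, it contains every
polynomial of degree at most $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Modulo negligible operators we have $\B\subset\Psi^0\subset\B+\B F$. The first
inclusion holds because $x^\pm\simeq\oh(x\pm\delta(x))$, and the second by
Proposition~\ref{prop:B} and \eqref{eq:Da}. Negligible operators have entire zeta
functions, and those of the elements of $\B F$ vanish. For $A\in\B$, write
$p_A(l)=\sum_{j=0}^3\alpha_j(l+\frac32)^j$. Then
$$
\zeta_A(s)=2\sum_lt_l(A)\,(l+\tfrac32)^{-s}
=2\sum_{j=0}^3\alpha_j\,\zeta(s-j)+\text{an entire function}\;,
$$
where $\zeta$ is the Riemann zeta function. The $\alpha_j$ can take any values, so
the dimension spectrum is $\{1,2,3,4\}$ and the poles are simple.

Since $\dim V_l\sim\frac23l^3$, for $a\in\A$ the residue at $s=4$ is
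$\frac43\tau(a)$, where $\tau(a)=\lim_lt_l(\pi_+(a))/\dim V_l$. This is a state,
and it is tracial by \eqref{eq:cyc}. From $[x_2^*,x_2]=(1-q^4)y$ we get
$\tau(y)=0$. By the Cauchy--Schwarz inequality, $\tau$ then vanishes on the ideal
generated by $x_0,x_1,x_1^*$. It also vanishes on $x_2^n$ and $(x_2^*)^n$ for
$n\geq1$, since these change weights. Hence
$\tau(a)=\frac1{2\pi}\int_0^{2\pi}\sigma(a)\,\mathrm{d}\theta$.
\end{proof}

\section{The real structure}\label{sec:real}

We first construct $J$ on $\HH_0$, choosing its phases so that the operators
$Jx^-J^{-1}$ also act as shifts on the vectors $v_l$.

\begin{lemma}\label{lem:J}
There is an antiunitary $J$ on $\HH_0$, preserving each $V_l$, such that $J^2=-1$,
\begin{equation}\label{eq:J}
JE_i=-F_iJ\;,\qquad JF_i=-E_iJ\;,\qquad JK_i=K_i^{-1}J\;,
\end{equation}
and, with $\kappa$ the norm of $x_2^*$ in $X$,
\begin{equation}\label{eq:Jshift}
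Jx^-J^{-1}v_l\simeq\kappa\,\overline{\omega(x^+)}\,v_{l-1}\;,\qquad x\in X\;.
\end{equation}
\end{lemma}

\begin{proof}
The rules $E_i\mapsto-F_i$, $F_i\mapsto-E_i$, $K_i\mapsto K_i^{-1}$ define an
antilinear $*$-automorphism of $\U$. Twisting by it makes the conjugate space of
$V_l$ an irreducible unitary module. Its weights are the negatives of those of
$V_l$, so it is isomorphic to $V_l$. This gives an antiunitary $J$ on $V_l$
satisfying \eqref{eq:J}, unique up to a phase. By Schur's lemma, $J^2$ is a scalar
of modulus one on $V_l$.

To find this scalar, realize $V_l$ as the submodule of $X^{\otimes n}\otimes\Sp$
generated by $v=\xi_1^{\otimes n}\otimes s_1$, where $n=l-\oh$. In the product
basis the $F_i$, and hence their adjoints $E_i$, have non-negative entries. Choose
a non-zero lowest weight vector of the form $w=F_{i_1}\cdots F_{i_r}v$. By
comparing weights, $F_1$ occurs $2l+1$ times and $F_2$ occurs $2l$ times, so $r$
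is odd. We have $Jv=\beta w$ for some $\beta\in\C$, and so
$$
J^2v=\bar\beta\,Jw=-|\beta|^2E_{i_1}\cdots E_{i_r}w\;.
$$
The right side has non-positive coordinates. Hence $J^2=-1$.

Put $w_l=Jv_l$, a unit vector of weight $(-\oh,-l)$. If $x$ is one of
$x_1,x_0,x_1^*,x_2^*$, then $x^-w_{l+1}\in V_l$ has $m_2<-l$ and vanishes, while
$x_2^-w_{l+1}$ is a multiple of $w_l$. Since $(\xi_5^+)^*=\kappa^{-1}x_2^-$,
evaluating \eqref{eq:row} on $w_{l+1}$ gives $\|x_2^-w_{l+1}\|=\kappa c_l$.
Choosing the phases of $J$ one after another, we obtain
$$
x^-w_{l+1}=\kappa c_l\,\omega(x^+)\,w_l\;,\qquad x\in X\;.
$$
Apply $J$, and use $J^2=-1$ and $c_l\simeq1$, to get \eqref{eq:Jshift}.
\end{proof}

The group-like element $K=K_1^4K_2^3$ is positive on $\V$ and satisfies
$KE_iK^{-1}=q^iE_i$. Put $T=JK$. By \eqref{eq:J}, the relation $Th=S(h)^*T$ holds
for the generators, and hence for all $h\in\U$. So $T$ is equivariant, with
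antiunitary part $J$.

\begin{prop}\label{prop:comm}
For all $A,B\in\B$ we have $[A,JBJ^{-1}]\simeq0$.
\end{prop}

\begin{proof}
For $z\in X$ let
$$
\rho(z)=T(z^*)^+T^{-1}=J(K\az z^*)^+J^{-1}\;.
$$
The map $h\mapsto S(h)^*$ is an involution that reverses the coproduct, and
$S(h)^*\az z^*=(h\az z)^*$. Therefore
$$
h\,\rho(z)=T\,S(h)^*(z^*)^+T^{-1}
=T\bigl(S(h_{(2)})^*\az z^*\bigr)^+S(h_{(1)})^*\,T^{-1}
=\rho(h_{(2)}\az z)\,h_{(1)}\;.
$$
This says that $v\otimes z\mapsto\rho(z)v$ is a module map $\V\otimes X\to\V$. So,
for each sign, the commutators $[x^\pm,\rho(z)]$ form a covariant family with
$W=W'=X$.

Their adjoints have the form $[Jb^-J^{-1},(x^*)^\mp]$ with $b\in X$. By
\eqref{eq:Jshift} and \eqref{eq:omega}, each of these two bounded operators acts
on the $v_l$ as a constant multiple of a shift, up to a negligible error. Their
commutator therefore sends $v_l$ to a negligible sequence, and
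Lemma~\ref{lem:schur} gives $[x^\pm,\rho(z)]\simeq0$.

Thus $[x^\pm,Jz^+J^{-1}]\simeq0$ for all $x,z\in X$. Taking adjoints gives
$[x^\pm,Jz^-J^{-1}]\simeq0$, and the Leibniz rule extends this to $\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Let $J$ and $T$ act diagonally on $\HH$. Then $J^2=-1$, and $J$ commutes with
$\gamma$, $F$ and $D$. Given $a,b\in\A$, Proposition~\ref{prop:B} provides
$A,B\in\B$ with $a\simeq A$ and $b\simeq B$. Since $\delta(A)\in\B$,
equation \eqref{eq:Da} and Proposition~\ref{prop:comm} give
$$
[a,JbJ^{-1}]\simeq[A,JBJ^{-1}]\simeq0\;,\qquad
[[D,a],JbJ^{-1}]\simeq[\delta(A),JBJ^{-1}]\,F\simeq0\;.
$$
Negligible operators are smoothing, so the theorem is proved.
\end{proof}

\noindent{\bf Remark:} In the basis of \cite{DDL}, take
$v_l=\left|l,\oh,l;\oh\right>$. The representations of \cite[Theorem~6.5]{DDL}
then satisfy \eqref{eq:norm}, so they are our $\pi_\pm$ by
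Proposition~\ref{prop:reps}, and the two Dirac operators coincide. The real
structure of \cite{DDL} satisfies \eqref{eq:J}, and for it $x_2^-Jv_{l+1}$ is a
positive multiple of $Jv_l$. It therefore agrees with ours up to one overall
phase.

\begin{thebibliography}{99}

\bibitem{BGN} S.~Bhattacharjee, O.~Giselsson and S.~Neshveyev,
\emph{Cartan subproduct systems}, arXiv:2512.17690.

\bibitem{Bott} R.~Bott, \emph{The index theorem for homogeneous differential
operators}, in: Differential and Combinatorial Topology, Princeton Univ.\ Press,
1965, 167--186.

\bibitem{CH} R.~Camporesi and A.~Higuchi, \emph{On the eigenfunctions of the Dirac
operator on spheres and real hyperbolic spaces}, J.\ Geom.\ Phys.\ \textbf{20}
(1996) 1--18.

\bibitem{CP} P.S.~Chakraborty and A.~Pal, \emph{Equivariant spectral triples on
the quantum $SU(2)$ group}, K-Theory \textbf{28} (2003) 107--126.

\bibitem{ChP} V.~Chari and A.~Pressley, \emph{A Guide to Quantum Groups},
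Cambridge Univ.\ Press, 1994.

\bibitem{Con} A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{ConR} A.~Connes, \emph{Noncommutative geometry and reality}, J.\ Math.\
Phys.\ \textbf{36} (1995) 6194--6231.

\bibitem{ConSU} A.~Connes, \emph{Cyclic cohomology, quantum group symmetries and
the local index formula for $SU_q(2)$}, J.\ Inst.\ Math.\ Jussieu \textbf{3}
(2004) 17--68.

\bibitem{CM} A.~Connes and H.~Moscovici, \emph{The local index formula in
noncommutative geometry}, Geom.\ Funct.\ Anal.\ \textbf{5} (1995) 174--243.

\bibitem{DDLW} L.~D\c{a}browski, F.~D'Andrea, G.~Landi and E.~Wagner, \emph{Dirac
operators on all Podle\'s quantum spheres}, J.\ Noncommut.\ Geom.\ \textbf{1}
(2007) 213--239.

\bibitem{DLSSV} L.~D\c{a}browski, G.~Landi, A.~Sitarz, W.~van Suijlekom and
J.C.~V\'arilly, \emph{The Dirac operator on $SU_q(2)$}, Commun.\ Math.\ Phys.\
\textbf{259} (2005) 729--759.

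\bibitem{Dan} F.~D'Andrea, \emph{Noncommutative Geometry and Quantum Group
Symmetries}, Ph.D.\ thesis, SISSA, 2007, arXiv:0811.3187.

\bibitem{DDL} F.~D'Andrea, L.~D\c{a}browski and G.~Landi, \emph{The isospectral
Dirac operator on the $4$-dimensional orthogonal quantum sphere}, Commun.\ Math.\
Phys.\ \textbf{279} (2008) 77--116, arXiv:math/0611100.

\bibitem{EV} P.~Etingof and A.~Varchenko, \emph{Traces of intertwiners for quantum
groups and difference equations, I}, Duke Math.\ J.\ \textbf{104} (2000) 391--432.

\bibitem{HN} E.~Habbestad and S.~Neshveyev, \emph{Subproduct systems with quantum
group symmetry}, arXiv:2111.10911.

\bibitem{HL} E.~Hawkins and G.~Landi, \emph{Fredholm modules for quantum Euclidean
spheres}, J.\ Geom.\ Phys.\ \textbf{49} (2004) 272--293.

\bibitem{KS} A.~Klimyk and K.~Schm\"udgen, \emph{Quantum Groups and Their
Representations}, Springer, 1997.

\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{The Dirac operator on compact
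quantum groups}, J.\ Reine Angew.\ Math.\ \textbf{641} (2010) 1--20.

\bibitem{NV} R.~Nest and C.~Voigt, \emph{Equivariant Poincar\'e duality for
quantum group actions}, J.\ Funct.\ Anal.\ \textbf{258} (2010) 1466--1503.

\bibitem{PS} A.~Pal and S.~Sundar, \emph{Regularity and dimension spectrum of the
equivariant spectral triple for the odd-dimensional quantum spheres}, J.\
Noncommut.\ Geom.\ \textbf{4} (2010) 389--439.

\bibitem{FRT} N.Yu.~Reshetikhin, L.A.~Takhtadzhyan and L.D.~Faddeev,
\emph{Quantization of Lie groups and Lie algebras}, Leningrad Math.\ J.\
\textbf{1} (1990) 193--225.

\bibitem{VV} S.~Vaes and R.~Vergnioux, \emph{The boundary of universal discrete
quantum groups, exactness, and factoriality}, Duke Math.\ J.\ \textbf{140} (2007)
35--84.

\end{thebibliography}

\end{document}
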